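\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\Expspace}{\textsc{Expspace}}
\newcommand{\Ctr}{\mathit{Ctr}}
\newcommand{\inc}{{+}{+}}
\newcommand{\dec}{{-}{-}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}
\title{The Exact Complexity of Recursive Asynchronous Concurrency with Shaped Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kochems and Ong proved that coverability is \Tower-complete for asynchronously communicating pushdown systems (ACPS) with shaped stacks and for nets with nested coloured tokens (NNCT). For termination and boundedness of NNCT they obtained decidability and \Tower-hardness, but no matching upper bound. We close this gap and determine the exact height of the tower. For NNCT whose coloured tokens are ejected into $d\geq1$ places, coverability, termination, boundedness and LTL model checking are all $(2d+2)$-\Expspace-complete. For $K$-shaped ACPS in which $d$ non-blocking symbols may be pushed beneath a blocking one, coverability, termination and boundedness are $(2d+1)$-\Expspace-complete for fixed $K\geq3$, and $(2d+2)$-\Expspace-complete for $K$ in unary. When $d$ is unrestricted, all these problems are \Tower-complete. The upper bounds come from one theorem: the contents of tokens can be capped without losing any linear-time behaviour of the kind these problems ask for.
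\end{abstract}

\section{Introduction}
Recursive processes that may synchronise at any stack height have undecidable verification problems~\cite{Ram}. The classical remedy lets a process receive a message only when its stack is empty. This gives the asynchronous programs of Sen and Viswanathan~\cite{SV}, whose safety, termination and boundedness problems are \Expspace-complete~\cite{GM}. Kochems and Ong~\cite{KO13,KO} found a more permissive condition. In a \emph{$K$-shaped} system, stacks may be arbitrarily high, but at most $K$ of the pending calls may be able to block.

Consider a server that collects requests and answers them only after it is told to stop:
\begin{gather*}
\op{Serve}\to\op{Req}\;\op{Next},\qquad \op{Next}\to\op{Serve}\;\op{Reply},\\
\op{Req}\xrightarrow{?\mathit{req}}\epsilon,\qquad
\op{Serve}\xrightarrow{?\mathit{stop}}\epsilon,\qquad
\op{Reply}\xrightarrow{!\mathit{done}}\epsilon .
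\end{gather*}
It receives on top of an unbounded pile of $\op{Reply}$ symbols, and it is $1$-shaped. We call $\op{Reply}$ \emph{deferred}: it cannot block, but it waits beneath a call that can. Given a network of such servers and their clients, one wants to know whether an error can occur (coverability), whether all runs end (termination), and whether finite memory suffices (boundedness).

The main theorem of~\cite{KO} says that the first question is \Tower-complete. The proof passes through \emph{nets with nested coloured tokens} (NNCT), and bounds covering runs by a tower of height $2n_S+O(\log^* n)$, where $n_S$ is the number of simple places. For the other two questions, \cite{KO} shows decidability and \Tower-hardness on NNCT, and leaves the transfer to pushdown systems as a conjecture. To our knowledge, no primitive recursive upper bound was known for either question, and no matching bounds were known for the height of the tower.

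\paragraph*{Our contributions}
We settle the complexity of all three questions in both models.
\begin{enumerate}
\item Termination and boundedness are \Tower-complete for NNCT and for shaped ACPS. We work directly with the pushdown semantics, so the reductions conjectured in~\cite{KO} are not needed.
\item LTL model checking of NNCT is decidable and \Tower-complete. This does not follow from well-structuredness: liveness is undecidable for nets with ordinary transfers~\cite{EFM}.
\item We find the exact height of the tower (Theorems~\ref{thm:acps} and~\ref{thm:nnct}). Each deferred symbol, or each place that receives ejected tokens, costs exactly two exponentials. A shape bound $K$ given in unary costs exactly one more.
\end{enumerate}
The new difficulty in the upper bound is that its witnesses are loops. When a loop is shortened, some token may be filled for ever and never emptied, while the rest of the loop depends on its contents. We therefore build one short loop for each obligation to empty a token, and schedule these loops fairly. The lower bound runs Lipton's construction on arrays of counters and implements each array with a single ejection place.

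\paragraph*{Notation}
Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-\Expspace\ consists of the problems decidable in space $\exp_k(n^{O(1)})$. For \Tower, and its elementary reductions, see~\cite{Sch}. Vectors are compared componentwise, and $\min(v,b)$ is taken componentwise. A quantity is \emph{small in $N$} if it is at most $\exp_2(N^{O(1)})$. Hidden constants are absolute.

\section{Recursive Asynchronous Concurrency}\label{sec:acps}
We use the normal form of~\cite{KO} and regard a channel--message pair as a single message.

\begin{definition}
An \emph{ACPS} has finitely many stack symbols, messages and rules. Rules have the form $A\to BC$, $A\to\epsilon$ or $A\xrightarrow{\lambda}\epsilon$, where $\lambda$ is a send $!m$, a receive $?m$ or a spawn $\nu B$. A configuration consists of a finite multiset of stacks (the \emph{processes}) and a finite multiset of messages. A step rewrites the leftmost symbol of one stack. A send adds $m$, a receive needs and removes $m$, and a spawn adds the stack $B$. Initial stacks have height one.
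\end{definition}

A symbol is \emph{productive} if it rewrites to $\epsilon$ when side effects are ignored. The \emph{commutative} symbols form the largest set of productive symbols whose rules are not receives and have only symbols of that set on their right-hand sides. The ACPS is \emph{$K$-shaped} if every reachable stack has at most $K$ non-commutative symbols below its top. We take this as a promise on the input.

\begin{definition}
A commutative symbol $C$ is \emph{deferred} if there is a rule $A\to BC$ with $B$ non-commutative.
\end{definition}

\emph{Termination} asks whether all runs are finite, and \emph{boundedness} whether finitely many configurations are reachable. \emph{Coverability} asks for a reachable configuration that contains given messages and has given non-commutative symbols on top of distinct stacks. These are the queries to which \cite{KO} reduces general ones, although that reduction need not preserve the number of deferred symbols.

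\begin{theorem}\label{thm:acps}
Fix $d\geq0$. For $K$-shaped ACPS with at most $d$ deferred symbols, coverability, termination and boundedness are
\begin{enumerate}
\item $(2d+1)$-\Expspace-complete for each fixed $K\geq3$;
\item $(2d+2)$-\Expspace-complete if $K$ is given in unary.
\end{enumerate}
For unrestricted $d$ they are \Tower-complete, both for fixed $K\geq3$ and for $K$ given in binary.
\end{theorem}

\section{Nets with Nested Coloured Tokens}\label{sec:nnct}
\begin{definition}[\cite{KO}]
An \emph{NNCT} has simple places, complex places, a set $\Gamma$ of colours, and a map $\zeta$ from colours to simple places. A configuration puts a number on each simple place and a finite multiset of \emph{complex tokens} $m\in\N^\Gamma$ on each complex place. Every rule subtracts a fixed vector from the simple places and then adds one. In addition:
\begin{itemize}
\item a \emph{simple} rule removes fixed numbers of empty tokens from complex places and adds fixed complex tokens;
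\item a \emph{complex} rule moves one token between two given complex places and \emph{injects} (adds) a fixed vector into it;
\item a \emph{transfer} rule moves one token likewise and \emph{ejects} a set $P\subseteq\Gamma$ on which $\zeta$ is injective: for each $\gamma\in P$, it adds $m(\gamma)$ to $\zeta(\gamma)$ and sets $m(\gamma)$ to $0$.
\end{itemize}
We call the places in $\zeta(\Gamma)$ the \emph{targets}.
\end{definition}

A token $m'$ \emph{dominates} $m$ if $m\leq m'$ and their supports agree. A configuration covers another if it is at least as large on simple places and, on each complex place, has distinct tokens dominating those of the other. \emph{LTL model checking} asks whether every infinite run satisfies a given LTL formula over the names of rules. Numbers are written in binary.

\begin{theorem}\label{thm:nnct}
Fix $d\geq1$. For NNCT with at most $d$ targets, coverability, termination, boundedness and LTL model checking are $(2d+2)$-\Expspace-complete. Hardness holds with only $d+2$ simple places. For unrestricted $d$, all four problems are \Tower-complete.
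\end{theorem}

In particular, with $k\geq3$ simple places these problems are in $(2k+2)$-\Expspace\ and $(2k-2)$-\Expspace-hard. The coefficient $2$ of $n_S$ in~\cite{KO} is therefore optimal.

We reduce all the problems to one question about a weighted variant of NNCT that has no emptiness test.

\begin{definition}
A \emph{bag net} has finite sets $\Ctr$ of counters, $T\subseteq\Ctr$ of targets, $Q$ of states and $\Gamma$ of colours, a map $\zeta:\Gamma\to T$, and finitely many rules. A configuration is a vector in $\N^{\Ctr}$ together with a finite multiset of \emph{tokens} $(q,m)\in Q\times\N^\Gamma$. We call $m$ the \emph{content} of the token.

A rule has a weight $w\in\Z$. It subtracts $u\in\N^{\Ctr}$ from the counters, which must stay non-negative, and then adds $u'\in\N^{\Ctr}$. It may perform one \emph{move} $(q,q',P,g)$: it takes a token in state $q$, ejects the colours in $P\subseteq\Gamma$, then injects $g\in\N^\Gamma$, and changes the state to $q'$. It may also create one token with a given state and content $0$.

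The \emph{size} of the net is the least $n\geq2$ bounding $|\Ctr|$, $|Q|$, $2^{|\Gamma|}$, the number of rules, and the absolute values of the numbers in them.
\end{definition}

The norm $\|s\|$ of a configuration is the maximum of its counters, its content entries and its number of tokens. An infinite run \emph{diverges} if the total weights of its prefixes are unbounded above. A configuration is \emph{divergent} if such a run starts from it. The \emph{divergence problem} asks whether a given configuration, of norm at most the size of the net, is divergent.

\begin{proposition}\label{prop:nnct}
For an NNCT instance of length $n$ with $d$ targets, each problem of Theorem~\ref{thm:nnct}, or its complement, reduces to divergence in a bag net with $d$ targets and size $2^{n^{O(1)}}$.
\end{proposition}

\begin{proposition}\label{prop:acps}
For a $K$-shaped ACPS instance of length $n$ with $d$ deferred symbols, each problem of Theorem~\ref{thm:acps} reduces to at most three divergence problems in bag nets with $d$ targets and size $n^{O(K+1)}\,2^{(K+1)d}$.
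\end{proposition}

Both reductions run in time polynomial in the stated sizes. They are proved in Appendix~\ref{app:red}.

\section{Upper Bound: Capping the Contents}\label{sec:upper}
Fix a bag net of size $n$ with $d$ targets. Write $s\leq t$ if the counters of $s$ are at most those of $t$ and the tokens of $s$ map injectively to tokens of $t$ with the same states and at least the same contents. This is a well-quasi-order, by Dickson's and Higman's lemmas. For $I\subseteq T$, write $s\leq_I t$ for the same relation with the counters in $T\setminus I$ ignored.

In the \emph{$b$-capped} semantics, every content $m$ is replaced by $\min(m,b)$ at the start and after each step. A configuration is \emph{$b$-divergent} if it is divergent in this semantics. The capped semantics is a Petri net with places $\Ctr\cup(Q\times\{0,\dots,b\}^\Gamma)$.

We use \emph{monotonicity} throughout. A capped run can be replayed, with the same rules and through larger configurations, from a larger configuration or with larger caps. This remains true when different colours have different caps, some of them infinite. In particular, $b$-divergent configurations are divergent. We show that the converse holds for a suitable $b$. The proofs are in Appendix~\ref{app:upper}.

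\subsection{Short Runs in Petri Nets}
We rely on two published results.

\begin{fact}[Rackoff~\cite{Rac}, with the bound of~\cite{BFP}]\label{fact:rac}
Consider a Petri net with $N$ places and a marking $y$, with all numbers in the transitions and in $y$ at most $A\geq1$. If $y$ is coverable from $x$, then it is coverable by a run of length at most $L=(6A^2)^{(N+1)!}$.
\end{fact}
Such a run also covers $y$ from $\min(x,A(L+1))$.

\begin{fact}[Leroux~\cite{Ler}]\label{fact:ler}
Consider a Petri net with at most $N\geq2$ places and all numbers in the transitions at most $N$. If $x$ and $y$ are reachable from each other, then some run from $x$ to $y$ has length at most $\|x-y\|_1\cdot\exp_2(N^{O(1)})$.
\end{fact}

The second bound depends only on the difference of the markings. This lets us add weights. Let $e=(0,\dots,0,1)$.

\begin{lemma}\label{lem:short}
Give the transitions of a net as in Fact~\ref{fact:ler} weights in $\{-N,\dots,N\}^k$, where $k\leq N$. Suppose that $\|x-y\|_\infty\leq1$, that some run from $x$ to $y$ has weight $\geq e$, and that some run from $y$ to $x$ has weight $\geq0$. Then some run from $x$ to $y$ has weight $\geq e$ and length small in $N$.
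\end{lemma}

\subsection{Free Targets}
First suppose that we may choose the initial values of all targets. The next lemma is the heart of the argument.

\begin{lemma}\label{lem:free}
There is a number $\ell$, small in $n$, such that for every divergent $s$ there is an $\ell$-divergent $s'\leq_\emptyset s$ with $\|s'\|\leq\ell$.
\end{lemma}

The idea is to guess which colours of a token will be ejected and to credit their injections to the targets at once. This gives a Petri net with weights, but the credits are debts that must be paid. Lemma~\ref{lem:short} provides, at one common marking, a short cycle that pays any chosen debt. Always paying the oldest debt then bounds both the contents and the overdraft.

\subsection{The Recurrence}
We now restore the targets one at a time, following Rackoff~\cite{Rac} and Kochems and Ong~\cite{KO}. For a sufficiently large absolute constant $c$, put
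\[
\ell_0=\exp_2(n^c),\qquad \ell_i=\exp_2\bigl(\ell_{i-1}^{\,cn}\bigr).
\]

\begin{lemma}\label{lem:rec}
Let $I\subseteq T$ and $i=|I|$. For every divergent $s$ there is an $\ell_i$-divergent $s'\leq_I s$ with $\|s'\|\leq\ell_i$.
\end{lemma}

For the last target we do not need to shrink the configuration, so the cap can be taken one step lower in the recurrence.

\begin{theorem}\label{thm:cap}
If $d\geq1$, a configuration is divergent if and only if it is $\ell_{d-1}$-divergent.
\end{theorem}

\begin{corollary}\label{cor:upper}
Divergence for bag nets of size $n$ with $d$ targets is decidable in space $\exp_{2d+1}(n^{O(1)})$, uniformly in $d$.
\end{corollary}

With Propositions~\ref{prop:nnct} and~\ref{prop:acps}, this gives all the upper bounds in Theorems~\ref{thm:acps} and~\ref{thm:nnct}. Indeed, for fixed $d$ the bag nets have polynomial size when $K$ is fixed, and exponential size for NNCT and for unary $K$. In all cases their size is at most doubly exponential.

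\section{A Lower Bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
The hardness claims of Theorems~\ref{thm:acps} and~\ref{thm:nnct} hold.
\end{theorem}

\begin{proof}
A \emph{program} is a finite graph with an initial location, a final location without outgoing edges, and instructions on its edges. Its storage is initially zero. Given $G_0$, put $G_{j+1}=\exp_2(G_j)$. We use three kinds of storage:
\begin{itemize}
\item \emph{plain counters} in $\N$, with $x\inc$ and $x\dec$, the latter blocking at $0$;
\item \emph{registers of level $j$}, ranging over $0,\dots,G_j$, with $x\inc$ and $x\dec$ blocking at the ends, and with tests $x=0$ and $x=G_j$;
\item \emph{arrays of level $j$}, which are plain counters $A[0],\dots,A[G_j]$ accessed by $A[x]\inc$ and $A[x]\dec$ for a register $x$ of level $j$.
\end{itemize}
We write $\op{loop}\{\beta\}$ for repeating $\beta$ a non-deterministic number of times.

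A halting Turing machine that uses space $\exp_k(n^{O(1)})$ is simulated by a halting counter machine of polynomial size with counters at most $\exp_{k+1}(n^{O(1)})$~\cite{FMR}. So consider programs that have only registers of level $d+1$ and no infinite run. Reaching the final location in such a program is $(2d+2)$-\Expspace-hard for $G_0=2^n-1$, and $(2d+1)$-\Expspace-hard for $G_0=n$.

We eliminate the storage level by level. Each step prefixes an initialisation and replaces instructions by fragments. No fragment or initialisation has an infinite execution. A fragment can be completed exactly when its instruction is enabled, and every completed execution has the effect of that instruction. Each step therefore preserves both reachability of the final location and the absence of infinite runs.

\smallskip\noindent\emph{(i) Registers of level $j+1$ from storage of level $j$.}
This is Lipton's construction~\cite{Lip,Esp}, made uniform by recursion as in~\cite{BMTZ20,DFP}. Let $G=G_j$ and $N_i=\exp_2(i)$, so that $N_{i+1}=N_i^2$ and $N_G=G_{j+1}$. Take arrays $S,Y,\bar Y,Z,\bar Z$ of level $j$. Index $i$ is \emph{at rest} if $Y[i]=Z[i]=N_i$ and $S[i]=\bar Y[i]=\bar Z[i]=0$. Define
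\begin{align*}
\op{times}_0(\beta):\ &\beta;\beta\\
\op{times}_{i+1}(\beta):\ &\op{loop}\{Y[i]\dec;\bar Y[i]\inc;\\
&\qquad\op{loop}\{Z[i]\dec;\bar Z[i]\inc;\beta\};\\
&\qquad\op{full}_i(\bar Z[i],Z[i])\};\\
&\op{full}_i(\bar Y[i],Y[i])\\
\op{full}_i(u,v):\ &\op{loop}\{u\dec;v\inc;S[i]\inc\};\ \op{drain}_i\\
\op{drain}_i:\ &\op{times}_i(S[i]\dec).
\end{align*}
Suppose that all indices below $i$ are at rest and that $\beta$ does not touch them. We claim:
\begin{itemize}
\item $\op{times}_i(\beta)$ has the effect of exactly $N_i$ executions of $\beta$, can be completed whenever these can, and leaves those indices at rest;
\item if $S[i]=0$ and $u+v=N_i$, then $\op{full}_i(u,v)$ can be completed exactly when $u=N_i$, and it ends with $u=S[i]=0$ and $v=N_i$.
\end{itemize}
The first claim for $i$ implies the second, because $\op{drain}_i$ needs $N_i$ iterations of the preceding loop. The second claim for $i$ forces each loop of $\op{times}_{i+1}$ to run exactly $N_i$ times, which gives the first claim for $i+1$. Each loop decreases a counter that its body does not increase, so all executions are finite.

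Represent a register $x$ of level $j+1$ by plain counters with $x+\bar x=N_G$. Increments and decrements update both. The test $x=0$ is $\op{full}_G(\bar x,x);\op{full}_G(x,\bar x)$, and the other test is symmetric. The initialisation executes $\op{times}_i(Y[i]\inc;Z[i]\inc)$ for $i=0,\dots,G-1$, and then $\op{times}_G(\bar x\inc)$ for each $x$.

The code does not depend on $G$. We keep $i$ in a register of level $j$ and expand $\op{times}$ and $\op{full}$ as macros, so that $\op{drain}$ is the only procedure. Each call site $r$ gets an array $R_r$. A call executes $R_r[i]\inc$, and a return guesses $r$ and executes $R_r[i]\dec$. At most one call is active for each $i$, so only the correct return is possible.

\smallskip\noindent\emph{(ii) Arrays of level $j\geq1$ from one target.}
Let $G=G_j$. We give each array $A$ a \emph{pool} of tokens $(a,b)\in\N^2$, holding $A[k]$ tokens $(k,2(G-k))$ for each $k$. Level $j$ also gets a \emph{hand}, which holds at most one token, and a counter $t_j$, which is zero between fragments. There are five kinds of token instruction:
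\begin{itemize}
\item $\op{new}$ puts $(0,0)$ into the hand;
\item $a\inc$ and $b\inc$ increment the token in the hand;
\item $\op{store}_A$ moves that token to the pool of $A$;
\item $\op{fetch}_A$ moves an arbitrary token from that pool to the hand and empties its component $a$ into $t_j$;
\item $\op{open}$ empties $b$ into $t_j$ and discards the token.
\end{itemize}
Write $\beta^x$ for running $\beta$ exactly $x$ times. Both $\beta^x$ and $\beta^{G-x}$ can be programmed with one spare register: count $x$ down to $0$, or up to $G$, and then restore it. Now put
\begin{align*}
A[x]\inc:\ &\op{new};\ (b\inc;b\inc)^{G-x};\ (a\inc)^x;\ \op{store}_A\\
A[x]\dec:\ &\op{fetch}_A;\ (t_j\dec)^x;\ \op{open};\ (t_j\dec;t_j\dec)^{G-x}.
\end{align*}
Suppose that the token of index $k$ is fetched. The first loop requires $k\geq x$. After $\op{open}$ we have $t_j=2(G-x)-(k-x)$, so the second loop requires $k\leq x$. The fragment thus completes exactly when $k=x$, and it leaves $t_j=0$.

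Apply (i) and (ii) for $j=d,\dots,1$, and then (i) for $j=0$. Each step multiplies the size by at most a constant. What remains are plain counters, token instructions, and storage of level $0$.

If $G_0=n$, that storage is just polynomially many plain counters, with register values encoded one-hot. If $G_0=2^n-1$, we store each register as $n$ bits, each bit being a pair of complementary plain counters. We treat the arrays of level $0$ separately in each model.

\smallskip\noindent\emph{(iii) Realisation by an NNCT.}
Let $G_0=2^n-1$ and $d\geq1$. The counters $t_j$ are simple places, hands and pools are complex places, and level $j$ has two colours with target $t_j$. Each token instruction is one rule. Every other plain counter is a complex place holding empty tokens. Location $k$ out of $M$ is encoded as $(k,M-k)$ on two further simple places. A rule that consumes $(k,M-k)$ is then enabled only at location $k$.

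For arrays of level $0$, add colours $(k,v)$ for $1\leq k\leq n$ and $v\in\{0,1\}$, all with target $t_1$. An index with bits $x_1\cdots x_n$ is a token with one unit of each colour $(k,x_k)$. An increment builds this token. A decrement takes any token from the pool. For each $k$ it ejects $(k,x_k)$ and executes $t_1\dec$. It then removes the token by a simple rule. That rule requires the token to be empty, so the fragment completes only if the index was $x$. In that case its net effect on $t_1$ is zero.

\smallskip\noindent\emph{(iv) Realisation by an ACPS.}
One process holds the location of the program, and plain counters are messages. Each token is a process. The controller spawns $H_j$ for $\op{new}$. It performs every other token instruction by sending a command and waiting for the message $\mathit{ack}$. The token processes obey
\begin{align*}
H_j&\to{?\mathit{push}_{j,U}}\ {!\mathit{ack}}\ H_j\,U, & W_A&\to{?\mathit{fetch}_A},\\
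H_j&\to{?\mathit{store}_A}\ {!\mathit{ack}}\ W_A, & D_j&\to{!t_j},\\
M_j&\to{!\mathit{ack}}\ {?\mathit{open}_j}, & E&\to{!\mathit{ack}},
\end{align*}
where $A$ has level $j$ and $U\in\{D_j,M_j,E\}$. The controller builds the token $(a,b)$ as the stack $W_A\,D_j^a\,M_j\,D_j^b\,E$. This stack answers $\mathit{fetch}_A$ and $\mathit{open}_j$ as required.

If $G_0=2^n-1$, an index of level $0$ is the stack $W_A\,E\,B_{x_1}\cdots B_{x_n}$. It is built by $H_0$ in the same way, and $B_v\to{?\mathit{bit}_v}\ {!\mathit{ack}}$. After a fetch, the controller sends the expected bits one at a time, and a mismatch blocks.

To obtain the normal form, give each action its own symbol and bracket long right-hand sides to the right. Give every symbol other than $D_1,\dots,D_d$ an extra rule that receives a message that is never sent. Then the $D_j$ are the only commutative symbols. A stack has at most four non-commutative symbols if $G_0=n$, and at most $n+3$ otherwise. Below the top there are at most three in the first case. A process that commits to the wrong command merely blocks, and token processes take finitely many steps between commands.

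\smallskip\noindent\emph{(v) Conclusion.}
In both models, let the final location increment a fresh plain counter for ever. If the original program reaches its final location, that counter is coverable, and the system is non-terminating and unbounded. Otherwise the counter stays zero and all runs are finite, so the system is bounded by K\"onig's lemma. Termination is model checking of the formula $\mathit{false}$, and the space classes are closed under complement. The construction is polynomial for fixed $d$. It is exponential in $d$, hence elementary, so letting $d$ grow with the input gives \Tower-hardness.
\end{proof}

\section{Related Work}
\paragraph*{Asynchronously communicating pushdown systems}
The models, the shape constraint and the \Tower-completeness of coverability are due to Kochems and Ong~\cite{KO13,KO}; see also~\cite{Koc}. Executing commutative symbols out of order, as we do in Proposition~\ref{prop:acps}, is their idea. Their summaries are computed when a symbol is pushed. We store the symbol itself, because a symbol that is never popped must not affect termination. Bounding context switches is a different route to decidability, for which safety and termination are $2$-\Expspace-complete~\cite{BMTZ20,BMTZ21}.

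\paragraph*{Extensions of Petri nets}
The vector addition systems with balloons of Baumann, Majumdar, Thinniyam and Zetzsche~\cite{BMTZ21} are close to NNCT and have decidable reachability. A balloon is filled once, when it is created, whereas an NNCT token is filled in interaction with the rest of the net. Guessing in advance how a token will be emptied is also used in that work. Nets-within-nets with richer interaction are far beyond \Tower~\cite{DMP}.

\paragraph*{Rackoff's and Lipton's techniques}
Linear-time model checking of Petri nets is in \Expspace~\cite{Hab}. Our recurrence adapts the one in~\cite{KO}, which concerns finite covering runs and ranges over all simple places. Lemma~\ref{lem:free} is what makes it apply to infinite runs. Arrays indexed by tokens appear in the lower bounds of~\cite{LNORW,KO}, where they hold digits and gain one exponential per level. Recursive forms of Lipton's construction were used for $2$-\Expspace-hardness in~\cite{DFP,BMTZ20}. We combine the two ideas, reading an index exactly through one target.

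\paragraph*{Future directions}
We do not decide reachability for NNCT, nor boundedness of a single place. Our LTL result concerns NNCT only, since the reduction from ACPS reorders sends.

\appendices
\section{Proofs for Section~\ref{sec:nnct}}\label{app:red}

\begin{proof}[Proof of Proposition~\ref{prop:nnct}]
Let $R\geq1$ bound the entries of the complex tokens in the coverability query, if there is one. Simple places become counters. A complex token $m$ on place $p$ becomes a token with state $(p,\min(m,R))$ and content $m$. Capping commutes with injection and ejection, so rules can keep this state correct. The state shows whether $m=0$, and whether $m$ dominates a given token of the query.

To remove a token, we move it to a sink state. To add one, we create it in an auxiliary state and inject its content. Each NNCT rule thus becomes a sequence of at most exponentially many steps. Control counters, exactly one of which is non-zero, prevent sequences from interleaving. A sequence that blocks contributes no infinite run. Weights are put on the last step of each sequence, as follows.

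\emph{Termination.} Give every rule weight $1$.

\emph{Boundedness.} Count the simple, complex and coloured tokens of an NNCT configuration. Each rule changes this total by a constant, since ejection preserves it. Take that constant as the weight. A divergent run shows unboundedness. Conversely, if infinitely many configurations are reachable, K\"onig's lemma gives an infinite run without repeated configurations. Only finitely many configurations have a given total, so this run diverges.

\emph{LTL.} Keep in the control the state of an exponential-size B\"uchi automaton for the negated formula~\cite{VW}. Entering an accepting state has weight $1$, and all other weights are $0$.

\emph{Coverability.} Add a sequence that subtracts the simple tokens of the query, moves to the sink one dominating token for each complex token of the query, and enters a loop of weight $1$. All other weights are $0$.
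\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acps}]
We may assume that initial and spawned symbols are non-commutative. If such a symbol $A$ is commutative, use in its place a fresh symbol with the rules of $A$ and a rule receiving a message that is never sent. This changes neither the answers, nor $K$, nor the deferred symbols.

\smallskip\noindent\emph{The net.}
A reachable stack has the form $\alpha X_h\beta_h\cdots X_1\beta_1$, where $h\leq K+1$, the $X_j$ are non-commutative, and $\alpha$ and the $\beta_j$ are commutative words. We call $\alpha$ \emph{exposed} and $\beta_j$ the block of \emph{level} $j$. Commutative symbols rewrite only to commutative symbols, so the blocks consist of deferred symbols.

The net has a counter for each message, and a counter of \emph{jobs} for each commutative symbol. The colours are the pairs $(j,C)$ with $1\leq j\leq K+1$ and $C$ deferred. The target of $(j,C)$ is the job counter of $C$. The stack above is represented by a token with state $X_h\cdots X_1$, whose colour $(j,C)$ counts the occurrences of $C$ in $\beta_j$, together with one job for each symbol of $\alpha$.

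A rule for a commutative symbol gives a \emph{job step}, which replaces one job by jobs for the right-hand side. A rule for $X_h$ gives a \emph{token step}:
\begin{itemize}
\item for $X_h\to BC$ with $C$ non-commutative, it replaces $X_h$ by $C$, and $B$ becomes a job if it is commutative and is put on top otherwise (provided the state stays within length $K+1$);
\item for $X_h\to BC$ with only $C$ commutative, it replaces $X_h$ by $B$ and injects $(h,C)$;
\item otherwise it removes $X_h$, ejects all colours of level $h$, and adds jobs for the right-hand side.
\end{itemize}
Both kinds of step perform the send, receive or spawn of their rule. The net has the stated size, and every run of the ACPS maps step by step to a run of the net.

For the converse, give jobs identities. Each job added by a token step is the root of a \emph{job tree}, the partial derivation tree formed by the job steps applied to it and its descendants. Suppose that all job trees of a run are finite. Extend them to complete derivation trees, which is possible by productivity. Let the ACPS perform the token steps in order. After each one, let it execute at once, in stack order, the complete trees of the symbols just exposed. These trees contain no receives, and every send and spawn occurs no later than in the net. So this is a run of the ACPS, which we call a \emph{completion}. For a finite run, the completion ends with a process for each token, having the same non-commutative symbols and blocks and no exposed symbols. It also has all the messages of the net, plus the messages and processes produced by the extensions.

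\smallskip\noindent\emph{Coverability.}
By the two simulations, the query is coverable in the ACPS exactly when it is in the net. We test this as in Proposition~\ref{prop:nnct}.

\smallskip\noindent\emph{Termination.}
An infinite run of the ACPS gives one of the net. Conversely, take an infinite run of the net. If all job trees are finite, there are infinitely many token steps, and a completion is infinite. Otherwise some job tree has an infinite branch. Complete the prefix of the run that ends with the creation of its root. At some point the root is on top of a stack. From there the process can follow the branch for ever, completing left siblings on the way. So the ACPS terminates exactly when the net, with all weights $1$, does not diverge.

\smallskip\noindent\emph{Boundedness.}
A commutative symbol is \emph{silent} if none of its derivations contains a send or spawn. Silent symbols rewrite only to silent symbols. A commutative symbol $A$ is \emph{deep} if the stack $A$ can grow arbitrarily high. Both are standard polynomial-time properties of the grammar.

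For a configuration of the net, let $\mu$ count the messages, the tokens, the non-commutative symbols in states, and the non-silent symbols among jobs and contents. Each rule changes $\mu$ by a constant. We claim that the ACPS is unbounded exactly when the net has one of the following:
\begin{enumerate}
\item[(B1)] an infinite run on which $\mu$ is unbounded;
\item[(B2)] an infinite run in which, for some $j$, one token eventually never ejects level $j$ and receives infinitely many injections at that level;
\item[(B3)] a run that creates a job for a deep symbol.
\end{enumerate}
Each is a divergence problem. For (B1), use the changes of $\mu$ as weights. For (B2), allow one token to be marked, once, with one of its levels $j$. Forbid it to eject that level, and give its injections at that level weight $1$. Condition (B3) is a coverability question.

Each condition implies unboundedness. For (B1), complete a finite prefix so that every pending non-silent job performs a send or spawn. The resulting configuration has at least $\mu$ messages, processes and stack symbols in total. For (B2), completions of prefixes have arbitrarily high stacks. For (B3), a completion brings the deep symbol to the top of a stack.

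Conversely, if the ACPS is unbounded, K\"onig's lemma gives an infinite run through configurations of unbounded size. Suppose that (B1) fails, so that $\mu$ is bounded on the image of this run. Then the run has finitely many processes, and one of them has unbounded stack height.

Suppose first that the blocks of this process are bounded. Each of its exposed words then starts with bounded length. As the stack height is unbounded, one of the exposed symbols is deep, and (B3) holds.

Otherwise its blocks of some level $j$ are unbounded. So there are intervals in which it receives arbitrarily many injections at level $j$ and does not eject that level. Erase silent symbols from jobs and contents, and distinguish the token of this process. Since $\mu$ is bounded, only finitely many erased configurations occur. Hence one of the intervals contains two equal erased configurations with such an injection between them. Delete the steps of silent jobs from this segment. The remaining steps need no silent jobs and can be repeated for ever, which gives (B2).
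\end{proof}

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Add $k$ places that accumulate the weights, and for each a transition that decrements it. Let $H\in\N^k$ be large enough for both given runs. Then $(x,H-e)$ and $(y,H)$ are reachable from each other: follow a given run and decrement the surplus. Their distance is at most $N+1$. Fact~\ref{fact:ler} gives a run from $(x,H-e)$ to $(y,H)$ of length small in $N$. Deleting its decrements leaves a run from $x$ to $y$ of weight $\geq e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Here ``small'' means small in $n$.

\smallskip\noindent\emph{Step 1: the credit net.}
Define a Petri net $V$ with places $(\Ctr\setminus T)\cup(Q\times2^\Gamma)$ and weights in $\Z^T\times\Z$. The set $F$ in a place $(q,F)$ is the \emph{flag} of the tokens there. It lists the colours that are promised to be ejected.

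Each rule gives transitions that act on $\Ctr\setminus T$ as the rule does. A created token gets any flag. A move $(q,q',P,g)$ takes a token from $(q,F)$ to $(q',F')$, for any $F,F'$ with
\[
P\subseteq F\quad\text{and}\quad F\setminus P=F'\setminus P .
\]
The weight of the transition on $p\in T$ is
\[
u'(p)-u(p)+\sum_{\gamma\in F',\ \zeta(\gamma)=p}g(\gamma),
\]
where the sum is absent if there is no move. We say that the units in the sum are \emph{credited}. The last component of the weight is $w$. We also add \emph{losses} of weight $0$, each of which decrements a place in $\Ctr\setminus T$ or a place $(q,\emptyset)$. The number of places and all numbers in $V$ are $n^{O(1)}$.

\smallskip\noindent\emph{Step 2: a cycle.}
A divergent run from $s$ has infinitely many positions with strictly increasing total weight. By the well-quasi-order, it has a segment $\tau$ of positive weight from some $t$ to some $t'\geq t$. Fix an embedding of the tokens of $t$ into those of $t'$.

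Repeat $\tau$ for ever, in rounds. After each round, the images under the embedding take over the roles of the tokens of $t$, and all other tokens are never touched again. By monotonicity this is a run. At each moment, flag each token with the colours that are ejected from it later. The future moves of a token depend only on its role and on the position in the round, so the flags are the same in every round. Tokens that are never touched again have flag $\emptyset$. One round, followed by suitable losses, is therefore a cycle $\sigma$ of $V$ at the marking $x$ obtained by flagging $t$.

Let $\delta(p)$ be the weight of $\sigma$ on $p\in T$. Every ejected unit was either present in $t$ or credited at its injection. So after $j$ rounds the value of $p$ is at most a constant plus $j\delta(p)$. This value is non-negative for all $j$, hence $\delta(p)\geq0$. Thus $\sigma$ has weight $\geq e$.

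\smallskip\noindent\emph{Step 3: short cycles.}
Lemma~\ref{lem:short} gives a cycle $\sigma_0$ at $x$ of small length and weight $\geq e$.

Now let $x(q,F)>0$ and $\gamma\in F$. Extend $V$ by a marked copy of each place whose flag contains $\gamma$, and by transitions of weight $0$ that mark a token. A marked token moves like an unmarked one. It keeps its mark until a move ejects $\gamma$ from it, and then loses it. Let $x^*$ be $x$ with one token on $(q,F)$ marked.

One transition leads from $x$ to $x^*$. By the definition of the flags, some power $\sigma^j$ with $j\geq1$ leads from $x^*$ to $x$. Lemma~\ref{lem:short} gives a run from $x^*$ to $x$ of small length and weight $\geq e$. No mark is left at its end, so it ejects $\gamma$ from the token marked initially. Erasing the marks gives a cycle $\sigma_{q,F,\gamma}$ at $x$. It can be executed so as to eject $\gamma$ from any prescribed token on $(q,F)$.

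Let $L$ be a small bound on the lengths of all these runs, and put $x_0=\min(x,nL+1)$. A transition takes at most $n$ from any place. So all these runs, including the marked ones, remain executable with $x_0$ in place of $x$.

\smallskip\noindent\emph{Step 4: a fair schedule.}
A \emph{debt} is a token together with a colour $\gamma$ in its flag. It begins at the start of the run, at the creation of the token, or at an ejection of $\gamma$ from it. It is paid by the next ejection of $\gamma$ from that token. At the marking $x_0$ there is a small number $\Delta$ of debts.

Run $V$ from $x_0$ in stages, keeping the debts in a queue in order of age. Each stage executes the cycle that pays the first debt, or $\sigma_0$ if there is none. A debt present at the start of a stage is paid within $\Delta$ stages. Hence every debt lasts at most $\Lambda=(\Delta+1)L$ steps.

Let $H=n|\Gamma|\Lambda+nL+n$. Let $t_0$ be the configuration with the token states and non-target counters of $x_0$, with all contents $0$, and with $H$ on every target. Execute the schedule from $t_0$ in the bag net, skipping the losses and leaving lost tokens idle. We check that this is possible with cap $n\Lambda$.

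A colour outside a token's flag is never again ejected from it. A colour in the flag has content at most $n\Lambda$, because its debt began with content $0$. So the cap affects no ejection.

The value of a target $p$ is $H$, plus the accumulated weight on $p$, minus the credited units that have not yet been ejected. Completed stages have non-negative weight and each step has weight at least $-n$, so the accumulated weight is at least $-nL$. The outstanding units were injected in the last $\Lambda$ steps, so there are at most $n|\Gamma|\Lambda$ of them. Thus $p$ is always at least $n$, and no rule blocks.

Each stage adds at least $1$ to the last component of the weight. Hence $t_0$ is $n\Lambda$-divergent.

\smallskip\noindent\emph{Step 5: the prefix.}
Forgetting contents and targets gives a Petri net with at most $2n$ places. In it, the image of $t_0$ is coverable from the image of $s$, through the image of $t$. By Fact~\ref{fact:rac}, it is covered by a run of small length $L'$ from a small marking below the image of $s$. Turn this marking into a configuration $s'$ with contents $0$ and with $H+nL'$ on every target. Then $\|s'\|$ is small and $s'\leq_\emptyset s$. With any cap, $s'$ reaches a configuration $\geq t_0$. So $s'$ is $n\Lambda$-divergent.
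\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
We use induction on $i$. The case $i=0$ is Lemma~\ref{lem:free}. Let $i\geq1$ and $b=\ell_{i-1}\geq n$, and fix a divergent run $s=s_0,s_1,\dots$.

We first observe how capping at $b$ affects this run. Capping commutes with injections and with clearing a colour. It changes the effect of a step on a counter only if an entry above $b$ is ejected. After such a step the target of that entry is at least $b$, with or without the cap. So the cap has no effect on the counters in $I$ as long as they stay below $b$. At the first step where one of them reaches $b$, they keep their values of $\min(\cdot,b)$.

\smallskip\noindent\emph{Case 1: the counters in $I$ always stay below $b$.}
Form a bag net $\mathcal B'$ by capping the colours in $\zeta^{-1}(I)$ at $b$ and storing their values in the token states. Ejecting these colours now adds fixed amounts to counters. So $\mathcal B'$ has targets $T\setminus I$, and its size is $b^{O(n)}$. By the observation, the image of $s$ is divergent in $\mathcal B'$.

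Apply Lemma~\ref{lem:free} to $\mathcal B'$, and read the result as a configuration $s'$ of the original net. Then $s'\leq_I s$. Moreover, $s'$ diverges with cap $b$ on the colours in $\zeta^{-1}(I)$ and some cap $\ell$ on the others, where $\ell$ and $\|s'\|$ are small in $b^n$. For $c$ large enough they are at most $\ell_i$, and monotonicity concludes this case.

\smallskip\noindent\emph{Case 2: some counter in $I$ reaches $b$.}
Let $k$ be least such that $s_k(p)\geq b$ for some $p\in I$. The configuration $s_k$ is divergent. The induction hypothesis for $I\setminus\{p\}$ gives a $b$-divergent $t\leq_{I\setminus\{p\}}s_k$ with $\|t\|\leq b$. Since $t(p)\leq b\leq s_k(p)$, in fact $t\leq_I s_k$.

Let $W$ be the Petri net of the $b$-capped semantics with the counters in $T\setminus I$ deleted. Its number of places and its numbers are $b^{O(n)}$. By the observation, and since $\|t\|\leq b$, the first $k$ steps form a run of $W$ that covers the image of $t$.

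By Fact~\ref{fact:rac}, the image of $t$ is covered by a run of length $L$ from a marking below the image of $s$, where $L$ and this marking are small in $b^n$. Read the marking as a configuration $s'$, with $b+nL$ on each counter in $T\setminus I$. Then $s'\leq_I s$, and $\|s'\|\leq\ell_i$ for $c$ large enough. A $b$-capped run leads from $s'$ to a configuration $\geq t$. So $s'$ is $b$-divergent, and hence $\ell_i$-divergent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
One direction is monotonicity. For the other, take a divergent run from $s$ and repeat the case distinction above with $I=T$ and $b=\ell_{d-1}$. In Case~1, capping changes no counter, so the run itself shows that $s$ is $b$-divergent. In Case~2, no counter is deleted in $W$. The first $k$ steps then form a $b$-capped run from $s$ to a configuration $\geq t$, and $t$ is $b$-divergent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
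First consider a Petri net with integer weights, whose size and initial marking are bounded by $N$. Add losses of weight $0$. By Dickson's lemma and monotonicity, the net diverges exactly when some coverable marking $x$ lies on a cycle of positive weight. By Lemma~\ref{lem:short}, the cycle can be taken of length $L$ small in $N$, and $x$ can then be replaced by $\min(x,NL)$. By Fact~\ref{fact:rac}, the run covering $x$ can also be taken of small length. We guess both runs step by step, storing markings and weights in binary. By Savitch's theorem, space $2^{N^{O(1)}}$ suffices. This settles $d=0$, where there are no colours.

For $d\geq1$, put $\kappa=cn$. Since $2\kappa\leq\ell_{i-1}^\kappa$,
\[
\ell_i^{2\kappa}\leq\exp_2\bigl(\ell_{i-1}^\kappa+2\kappa\bigr)\leq\exp_2\bigl(\ell_{i-1}^{2\kappa}\bigr).
\]
Also $\ell_0^{2\kappa}\leq\exp_2(n^c+2\kappa)$. Hence $\ell_{d-1}^{2\kappa}\leq\exp_{2d}(n^{O(1)})$. For $c$ large enough, this bounds the size of the Petri net of the $\ell_{d-1}$-capped semantics. By Theorem~\ref{thm:cap} it suffices to decide divergence in that net, which takes space $\exp_{2d+1}(n^{O(1)})$.
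\end{proof}
\end{document}
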